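\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\newcommand{\ba}{\mathbf a}
\newcommand{\bo}{\mathbf 0}

\begin{document}

\title{A short proof of sharp geometric rigidity\\ on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Isangulova showed that a $(1+\varepsilon)$-quasi-isometry of a John domain in the first Heisenberg group differs from an isometry by $O(\sqrt\varepsilon+\varepsilon)$ uniformly, and that the horizontal differentials differ by $O(\varepsilon)$ in the sense of exponential integrability. We give a short direct proof. A Piola identity reduces the local estimate to harmonic mappings, for which it follows by integration by parts. One chain of balls then gives both global estimates.

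\vspace{0.5cm}\noindent\textbf{2020 Mathematics Subject Classification:} 53C17, 22E30, 35H20.

\vspace{0.2cm}\noindent\textbf{Keywords:} Heisenberg group, quasi-isometry, geometric rigidity, Piola identity, John domain
\end{abstract}

\section{Introduction}

A geometric rigidity theorem says that a mapping whose differential is nearly orthogonal at every point is close to a single isometry. In $\RR^n$ the first such estimates, linear in the distortion, are due to F.~John \cite{john} and Yu.~G.~Reshetnyak \cite{resh}. G.~Friesecke, R.~D.~James and S.~M\"uller \cite{FJM} later proved a version in which the distortion is measured in $L_2$.

On the first Heisenberg group $\HH$ the question was taken up by N.~Arcozzi and D.~Morbidelli \cite{AM}, who obtained estimates by small powers of the distortion. The sharp orders were found by D.~V.~Isangulova and S.~K.~Vodopyanov \cite{IV} on $\HH^n$, $n>1$, and by Isangulova \cite{I19,I21} on $\HH$. The proof in \cite{I21} starts from a qualitative rigidity theorem and a theorem on orientation. It obtains the uniform estimate by iterating the mapping, following an idea of Belinsky. It then reaches the Sobolev estimate through a coercive inequality and a higher integrability theorem. The purpose of this note is to give a proof that needs none of these ingredients.

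We write points of $\HH=\RR^3$ as $\bx=(x,y,t)=(z,t)$, $z\in\RR^2$, and multiply them by the rule
$$
(x,y,t)\cdot(x',y',t')=(x+x',\,y+y',\,t+t'-2xy'+2x'y).
$$
The left-invariant fields $X=\partial_x+2y\partial_t$, $Y=\partial_y-2x\partial_t$ and $T=\partial_t$ satisfy $[X,Y]=-4T$, and $T$ commutes with $X$ and $Y$. Let $d$ be the Carnot--Carath\'eodory distance for which $X,Y$ is an orthonormal horizontal frame.

A bounded domain $U\subset\HH$ is a \emph{John domain} with inner radius $\alpha$ and outer radius $\beta$, $0<\alpha\leqslant\beta$, if there is $\bx_*\in U$ with the following property. Each $\bx\in U$ is joined to $\bx_*$ by an arclength parametrized curve $\gamma\colon[0,l]\to U$, $\gamma(0)=\bx$, such that $l\leqslant\beta$ and $\dist(\gamma(s),\partial U)\geqslant\alpha s/l$.

For a Sobolev mapping $F=(f,f_3)\colon U\to\HH$, $f=(f_1,f_2)$ (see Section~\ref{sec:sob}), the \emph{horizontal differential} $D_hF$ is the $2\times2$ matrix with columns $Xf$ and $Yf$.

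\begin{definition}
A mapping $F\in W^1_{1,\loc}(U,\HH)$ is an \emph{$L$-quasi-isometry}, $F\in QI_L(U)$, if both singular values of $D_hF$ lie in $[L^{-1},L]$ almost everywhere.
\end{definition}

\begin{theorem}\label{th:main}
There are absolute constants $N_1,N_2>0$ with the following property. If $U\subset\HH$ is a John domain with radii $\alpha$ and $\beta$, $\varepsilon>0$, and $F\in QI_{1+\varepsilon}(U)$, then some isometry $\varphi$ satisfies
\begin{equation}\label{eq:uniform}
\sup_{\bx\in U}d(F(\bx),\varphi(\bx))\leqslant N_1\frac{\beta^2}{\alpha}(\sqrt\varepsilon+\varepsilon)
\end{equation}
and
\begin{equation}\label{eq:exp}
\int_U\exp\Bigl(\Bigl(\frac\alpha\beta\Bigr)^4\,
\frac{N_2|D_hF(\bx)-D_h\varphi(\bx)|}{\varepsilon}\Bigr)\,d\bx\leqslant3|U|.
\end{equation}
\end{theorem}

\begin{remark}
This is Theorem 1 of \cite{I21}, where \eqref{eq:exp} is printed with the factor $(\beta/\alpha)^5$ and the bound $16|U|$. That factor has to be read as $(\alpha/\beta)^5$. Indeed, let $F(z,t)=((1+\varepsilon)z,(1+\varepsilon)^2t)$. Then $|D_hF-D_h\varphi|\geqslant\varepsilon$ for every isometry $\varphi$, so the printed integral is at least $\exp(N_2(\beta/\alpha)^5)|U|$, while $\beta/\alpha$ can be arbitrarily large. Since $\alpha\leqslant\beta$, inequality \eqref{eq:exp} implies the corrected statement and is slightly stronger.
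\end{remark}

The proof also gives the Corollary of \cite{I21} on the horizontal coordinates.

\begin{corollary}
The isometry $\varphi$ of Theorem~{\rm\ref{th:main}} satisfies
$$\sup_U|f-(\varphi_1,\varphi_2)|\leqslant N_3\frac{\beta^2}{\alpha}\varepsilon$$
with an absolute constant $N_3$.
\end{corollary}

All these estimates come from one local inequality of Friesecke--James--M\"uller type. In it, $g_B$ denotes the mean of $g$ over a ball $B$, and $sB$ is the concentric ball with $s$ times the radius.

\begin{theorem}\label{th:local}
Let $B\subset\HH$ be a ball, and let $F\in W^1_{1,\loc}(4B,\HH)$ satisfy $|D_hF|\leqslant3$ almost everywhere. Then
$$
\|D_hF-(D_hF)_B\|_{2,B}\leqslant N_4\,\|\dist(D_hF,O(2))\|_{2,4B}
$$
with an absolute constant $N_4$.
\end{theorem}

Two observations lead to Theorem~\ref{th:local}. First, on $\HH$ the divergence-free matrix is $(\det A)\cof A$, where $A=D_hF$. It equals $A$ on \emph{both} components of $O(2)$. Hence $f$ is close to a mapping $v$ that is harmonic for the sub-Laplacian, and orientation plays no role. Second, the horizontal second derivatives of such a $v$ can be recovered algebraically from the first derivatives of its strain tensor. Integration by parts then bounds them linearly by the strain itself.

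The reduction to harmonic mappings is the idea of \cite{FJM}; for the use of harmonic functions in the study of exact sub-Riemannian isometries see \cite{CL}. In \cite{FJM} the harmonic part is treated by a square-root estimate, linearization and Korn's inequality. Lemma~\ref{lem:harmonic} below replaces these steps. The Piola identity on $\HH$ is known: it belongs to the morphism property of N.~S.~Dairbekov \cite{dair}, and it is a case of the pullback theorem of B.~Kleiner, S.~M\"uller and X.~Xie \cite{KMX}. We include a proof by the method of \cite{KMX}. The computation in Lemma~\ref{lem:vertical} is taken from \cite{I21}. The global step is a variant of the John--Nirenberg argument \cite{JN}; see \cite{SS,buck} for exponential integrability on domains.

Section 2 collects the classical tools and proves the Piola identity. Theorem~\ref{th:local} is proved in Section 3, and Theorem~\ref{th:main} in Section 4.

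\section{Definitions and Auxiliary Results}

The letter $C$ denotes positive absolute constants. Matrices carry the Hilbert--Schmidt norm, which dominates the operator norm. We write $\nabla=(X,Y)$ and $\Delta=X^2+Y^2$, acting componentwise, and $\nabla^2$ for the collection $XX,XY,YX,YY$. Both $X$ and $Y$ are skew-adjoint with respect to Lebesgue measure.

The dilations $\delta_r(z,t)=(rz,r^2t)$ are automorphisms that multiply $d$ by $r$. We have $|B(\bx,r)|=r^4|B(\bo,1)|$ and $d(\bo,(z,t))\leqslant C(|z|+|t|^{1/2})$. For $R\in O(2)$ and $\mathbf b\in\HH$, the mapping
\begin{equation}\label{eq:isom}
\varphi(z,t)=\mathbf b\cdot(Rz,\,t\det R)
\end{equation}
is an isometry with $D_h\varphi\equiv R$. Finally, put
$$\osc(g,B)=|B|^{-1/2}\|g-g_B\|_{2,B}.$$

\subsection{Sobolev mappings and classical tools}\label{sec:sob}

The space $W^1_p$ consists of the functions $g\in L_p$ with $\nabla g\in L_p$. A mapping $F=(f,f_3)$ belongs to $W^1_{1,\loc}(U,\HH)$ if $f\in W^1_{1,\loc}(U)$, its coordinates are absolutely continuous on almost all integral lines of $X$ and $Y$, and the \emph{contact condition}
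\begin{equation}\label{eq:contact}
\nabla f_3=2f_2\nabla f_1-2f_1\nabla f_2
\end{equation}
holds almost everywhere.

Besides the Lebesgue differentiation theorem and the $5r$-covering lemma, we use four classical facts.

\begin{itemize}
\item[(A)] \cite{GN} If $g$ is locally integrable and $|\nabla g|\leqslant K$ in an open set, then $g$ has a continuous representative. Its increment along any curve of length $l$ in that set is at most $Kl$.

\item[(B)] (Poincar\'e inequality \cite{jer}.) If $B$ is a ball of radius $r$ and $g\in W^1_2(B)$, then $\|g-g_B\|_{2,B}\leqslant Cr\|\nabla g\|_{2,B}$.

\item[(C)] (Hypoellipticity \cite{hor}.) Distributional solutions of $\Delta v=0$ are smooth. Consequently, by the closed graph theorem, solutions in $B(\bo,4)$ satisfy
$$\sup_{B(\bo,2)}(|\nabla v|+|\nabla^2v|)\leqslant C\|v\|_{2,B(\bo,4)}.$$

\item[(D)] (Pansu's theorem \cite{pansu}.) Let $F\colon U\to\HH$ be locally Lipschitz. For almost every $\bx$ the rescalings
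$$F_{\bx,r}(\bw)=\delta_{1/r}\bigl(F(\bx)^{-1}\cdot F(\bx\cdot\delta_r\bw)\bigr)$$
converge locally uniformly, as $r\to0$, to $P_\bx(z,t)=(Az,\,t\det A)$, where $A=D_hF(\bx)$.
\end{itemize}

Suppose that $D_hF$ is bounded. Then (A) applies to $f$ and, by \eqref{eq:contact}, locally to the truncations of $f_3$, with a common bound. So $F$ has a continuous representative, which we always use.

\begin{lemma}\label{lem:vertical}
Let $F=(f,f_3)$ and $G=(g,g_3)$ belong to $W^1_{1,\loc}(U,\HH)$. Suppose that $|D_hF|,|D_hG|\leqslant K$ and $|f-g|\leqslant m$ in $U$, and that $F(\ba)=G(\ba)$. If $\bx$ is joined to $\ba$ by a curve in $U$ of length at most $l$, then
$$d(F(\bx),G(\bx))\leqslant C\bigl(m+\sqrt{Kml}\,\bigr).$$
\end{lemma}

\begin{proof}
We have $G(\bx)^{-1}\cdot F(\bx)=(f-g,\,p)(\bx)$ with $p=f_3-g_3+2g_1f_2-2f_1g_2$. By \eqref{eq:contact},
$$\nabla p=2(f_2-g_2)\nabla(f_1+g_1)-2(f_1-g_1)\nabla(f_2+g_2).$$
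Thus $|\nabla p|\leqslant4Km$. Since $p(\ba)=0$, (A) gives $|p(\bx)|\leqslant4Kml$.
\end{proof}

Take $G\equiv F(\ba)$, $l=r$ and $m=Kr$ on a ball $B(\ba,r)\subset U$. The lemma then shows that a mapping with $|D_hF|\leqslant K$ is locally $CK$-Lipschitz.

\subsection{The Piola identity}

The cofactor matrix is given by $\cof\left(\begin{smallmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{smallmatrix}\right)=\left(\begin{smallmatrix}a_{22}&-a_{21}\\-a_{12}&a_{11}\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:piola}
Let $F\in W^1_{1,\loc}(U,\HH)$ and let $A=D_hF$ be bounded. Then
$$\int_U\langle(\det A)\cof A,\nabla\phi\rangle\,d\bx=0\qquad\text{for all }\phi\in C_0^\infty(U,\RR^2).$$
\end{lemma}

\begin{proof}
Written row by row, the claim is that
\begin{equation}\label{eq:piola}
\int_U(\det A)(X\zeta\,Yf_j-Y\zeta\,Xf_j)\,d\bx=0,\qquad \zeta\in C_0^\infty(U),\quad j=1,2.
\end{equation}
Let $\theta=dt+2x\,dy-2y\,dx$, so that $dx,dy,\theta$ is the coframe dual to $X,Y,T$. Put $\omega=dx\wedge\theta$ if $j=1$ and $\omega=dy\wedge\theta$ if $j=2$. This form is left-invariant, $\delta_r^*\omega=r^3\omega$, and $d\omega=0$ because $d\theta=4\,dx\wedge dy$.

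Fix an even function $\psi\in C_0^\infty(B(\bo,1))$ with integral $1$, and mollify mappings into $\HH=\RR^3$ coordinatewise:
$$S_rG(\bx)=\int G(\bx\cdot\delta_r\by)\psi(\by)\,d\by.$$
For small $r$ the form $\Omega_r=(S_rF)^*\omega$ is smooth and closed near $\supp\zeta$. Hence
\begin{equation}\label{eq:stokes}
\int_U d\zeta\wedge\Omega_r=0.
\end{equation}
Left translations and dilations are affine maps of $\RR^3$, so they commute with averaging. Therefore $S_1P_\bx=P_\bx$ and
$$S_rF(\bx\cdot\delta_r\bw)=F(\bx)\cdot\delta_r\bigl(S_1F_{\bx,r}(\bw)\bigr).$$
Pull back $\omega$ by both sides, as functions of $\bw$, and set $\bw=\bo$. We find that the values of $\Omega_r$ at $\bx$ on the pairs $(X,T)$, $(Y,T)$, $(X,Y)$ equal the corresponding values of $(S_1F_{\bx,r})^*\omega$ at $\bo$, multiplied by $1$, $1$, $r$ respectively.

The value and the first derivatives of $S_1G$ at $\bo$ are linear in $G$ and bounded by $C\sup_{B(\bo,1)}|G|$. Since $F$ is locally Lipschitz, the mappings $F_{\bx,r}$ are uniformly bounded on $B(\bo,1)$ for $\bx\in\supp\zeta$ and small $r$. By (D), they converge uniformly to $P_\bx$ for almost every $\bx$. Moreover,
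$$P_\bx^*\omega=\det A(\bx)\,\bigl(Xf_j(\bx)\,dx+Yf_j(\bx)\,dy\bigr)\wedge\theta,$$
and this form vanishes on $(X,Y)$. Thus $\Omega_r\to(\det A)(Xf_j\,dx+Yf_j\,dy)\wedge\theta$ boundedly and almost everywhere on $\supp\zeta$. As $d\zeta=X\zeta\,dx+Y\zeta\,dy+T\zeta\,\theta$, the limit of \eqref{eq:stokes} is \eqref{eq:piola}.
\end{proof}

\section{Proof of Theorem \ref{th:local}}

Replacing $F$ by a rescaling $F_{\ba,r}$, we may assume that $B=B(\bo,1)$ and $F(\bo)=\bo$.

\subsection{Step 1. Harmonic mappings}

\begin{lemma}\label{lem:harmonic}
Let $v\colon2B\to\RR^2$ be smooth, with $\Delta v=0$ and $|\nabla v|+|\nabla^2v|\leqslant K$. Let $E=(\nabla v)^t\nabla v-I$ be its strain tensor. Then
$$\|\nabla^2v\|_{2,B}\leqslant C_K\|E\|_{2,2B},$$
where $C_K$ depends only on $K$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $K$, and $\|\cdot\|$ is the norm of $L_2(2B)$. Let $a=Xv$ and $b=Yv$ be the columns of $V=\nabla v$. Then $E_{11}=|a|^2-1$, $E_{22}=|b|^2-1$, $E_{12}=a\cdot b$, and $Xa+Yb=0$. Consequently,
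\begin{align*}
a\cdot Xa&=-a\cdot Yb=\tfrac12XE_{11},&
b\cdot Yb&=-b\cdot Xa=\tfrac12YE_{22},\\
a\cdot Ya&=\tfrac12YE_{11},&
b\cdot Xb&=\tfrac12XE_{22},\\
a\cdot Xb&=XE_{12}-b\cdot Xa,&
b\cdot Ya&=YE_{12}-a\cdot Yb.
\end{align*}
So $|V^t\xi|\leqslant C|\nabla E|$ for each of the four vectors $\xi=Xa,Ya,Xb,Yb$. Write $\xi=V(V^t\xi)-(VV^t-I)\xi$. The symmetric matrices $VV^t-I$ and $E$ have the same eigenvalues, and $|V|,|\xi|\leqslant K$. Hence
\begin{equation}\label{eq:pointwise}
|\nabla^2v|\leqslant C(|\nabla E|+|E|).
\end{equation}

The commutation relations give $\Delta a=8YTv$, $\Delta b=-8XTv$ and $\Delta Tv=0$. By the product rule and the bound $K$,
\begin{equation}\label{eq:bochner}
|\nabla E|\leqslant C|\nabla^2v|,\qquad|\Delta E|\leqslant C(|\nabla^2v|+|\nabla Tv|).
\end{equation}
Fix $\eta\in C_0^\infty(2B)$ with $0\leqslant\eta\leqslant1$ and $\eta=1$ on $B$, and put $J=\|\eta\nabla^2v\|$. Testing $\Delta Tv=0$ against $\eta^4Tv$ gives $\|\eta^2\nabla Tv\|^2\leqslant C\|\eta^2\nabla Tv\|\,\|\eta Tv\|$. Since $T=-\frac14[X,Y]$, it follows that
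$$\|\eta^2\nabla Tv\|\leqslant C\|\eta Tv\|\leqslant CJ.$$
Integrating by parts once more and using \eqref{eq:bochner}, we obtain
$$
\|\eta\nabla E\|^2=-\int\bigl\langle E,\ \eta^2\Delta E+2\eta(X\eta\,XE+Y\eta\,YE)\bigr\rangle\,d\bx\leqslant C\|E\|J.
$$
Now \eqref{eq:pointwise} yields $J^2\leqslant C(\|E\|J+\|E\|^2)$, and so $J\leqslant C\|E\|$.
\end{proof}

\subsection{Step 2. Harmonic replacement}

Put $A=D_hF$ and $\sigma=\|\dist(A,O(2))\|_{2,4B}$; note that $\sigma\leqslant C$. The polynomial maps $A\mapsto A-(\det A)\cof A$ and $A\mapsto A^tA-I$ vanish on $O(2)$. Since $|A|\leqslant3$, this implies
\begin{equation}\label{eq:defects}
\|A-(\det A)\cof A\|_{2,4B}+\|A^tA-I\|_{2,4B}\leqslant C\sigma.
\end{equation}

Let $W_0$ be the closure of $C_0^\infty(4B,\RR^2)$ in $W^1_2$. The identity $\int|\phi|^2=-2\int x\,\phi\cdot X\phi$ shows that $\|\phi\|_{2,4B}\leqslant C\|\nabla\phi\|_{2,4B}$ on $W_0$. By the Riesz representation theorem there is $w\in W_0$ such that
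$$\int\langle\nabla w,\nabla\phi\rangle\,d\bx=\int\langle A-(\det A)\cof A,\nabla\phi\rangle\,d\bx\qquad\text{for all }\phi\in W_0.$$
By \eqref{eq:defects}, $\|\nabla w\|_{2,4B}\leqslant C\sigma$. By Lemma~\ref{lem:piola}, the mapping $v=f-w$ satisfies $\Delta v=0$ in $4B$. As $|f|\leqslant C$, we have $\|v\|_{2,4B}\leqslant C$. So (C) shows that $v$ is smooth and that $|\nabla v|+|\nabla^2v|\leqslant C$ on $2B$.

On $2B$ both $A$ and $\nabla v=A-\nabla w$ are bounded. Hence the strain tensor of $v$ satisfies $|E|\leqslant|A^tA-I|+C|\nabla w|$ there, and $\|E\|_{2,2B}\leqslant C\sigma$. Lemma~\ref{lem:harmonic} and (B) now give
$$
\|A-A_B\|_{2,B}\leqslant\|A-(\nabla v)_B\|_{2,B}\leqslant\|\nabla w\|_{2,B}+C\|\nabla^2v\|_{2,B}\leqslant C\sigma.
$$
This proves Theorem~\ref{th:local}.\qed

\section{Proof of Theorem \ref{th:main}}

Let $F\in QI_{1+\varepsilon}(U)$ and $A=D_hF$. Almost everywhere we have $\dist(A,O(2))\leqslant\sqrt2\,\varepsilon$ and $|A|\leqslant\sqrt2(1+\varepsilon)$. Therefore
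\begin{equation}\label{eq:bmo}
\osc(A,B)\leqslant C\varepsilon\qquad\text{whenever }4B\subset U.
\end{equation}
For $\varepsilon\leqslant1$ this follows from Theorem~\ref{th:local}, and for $\varepsilon>1$ from $|A|\leqslant3\varepsilon$.

\subsection{A chain of balls}

Put $\varkappa=\beta/\alpha$ and $q=1-1/(8\varkappa)$. Given $\bx\in U$ and its John curve $\gamma\colon[0,l]\to U$, define
$$\bx_j=\gamma(q^jl),\qquad r_j=\alpha q^j/8,\qquad B_j=B(\bx_j,r_j),\qquad j\geqslant0.$$
(For $\bx=\bx_*$ take $\bx_j=\bx_*$. Note that $\dist(\bx_*,\partial U)\geqslant\alpha$, by the John condition at any other point.) The first ball $B_0=B(\bx_*,\alpha/8)$ does not depend on $\bx$. We have
$$
\dist(\bx_j,\partial U)\geqslant8r_j,\quad
d(\bx_j,\bx_{j+1})\leqslant\beta q^j(1-q)=r_j,\quad
d(\bx,\bx_j)\leqslant8\varkappa r_j.
$$
Thus $8B_j\subset U$, $B_j\cup B_{j+1}\subset2B_j$, and $\bx\in9\varkappa B_j$. Since $r_{j+1}\geqslant\frac78r_j$, every $g\in L_{2,\loc}(U)$ satisfies
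\begin{equation}\label{eq:step}
|g_{B_{j+1}}-g_{B_j}|\leqslant|g_{B_{j+1}}-g_{2B_j}|+|g_{B_j}-g_{2B_j}|\leqslant C\osc(g,2B_j).
\end{equation}
Also $B_j\subset B(\bx,9\varkappa r_j)$, so $g_{B_j}\to g(\bx)$ if $\bx$ is a Lebesgue point of $g$.

Let $R\in O(2)$ be a matrix nearest to $A_{B_0}$. Then $|A_{B_0}-R|\leqslant\osc(A,B_0)+\sqrt2\,\varepsilon$. By \eqref{eq:bmo} and \eqref{eq:step}, we can fix $\tau=C\varepsilon$ so that, for all $\bx$ and $j$,
\begin{equation}\label{eq:tau}
|A_{B_0}-R|\leqslant\tau,\qquad|A_{B_{j+1}}-A_{B_j}|\leqslant\tau,\qquad\osc(A,B_j)\leqslant\tau/2.
\end{equation}
Let $\varphi$ be the isometry \eqref{eq:isom} with this $R$, where $\mathbf b$ is chosen so that $\varphi(\bx_*)=F(\bx_*)$.

\subsection{Rigidity in the Sobolev norm}

For $k\geqslant0$ put $U_k=\{\bx\in U:|A(\bx)-R|>3k\tau\}$. Let $\bx\in U_{k+1}$ be a Lebesgue point of $A$. Along its chain, the numbers $|A_{B_j}-R|$ start in $[0,\tau]$, change by at most $\tau$ at each step, and have a limit greater than $(3k+3)\tau$. So some ball $B_\bx$ of the chain satisfies
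$$(3k+1)\tau<|A_{B_\bx}-R|\leqslant(3k+2)\tau.$$
By \eqref{eq:tau} and Chebyshev's inequality, $|A-A_{B_\bx}|\leqslant\tau$ on at least half of $B_\bx$. Hence at least half of $B_\bx$ lies in $U_k\setminus U_{k+1}$.

The balls $9\varkappa B_\bx$ have bounded radii and cover almost all of $U_{k+1}$. By the $5r$-covering lemma, there are pairwise disjoint balls $B_{\bx^i}$ such that the balls $45\varkappa B_{\bx^i}$ still cover almost all of $U_{k+1}$. With $\Lambda=2(45\varkappa)^4$ we get
$$|U_{k+1}|\leqslant(45\varkappa)^4\sum_i|B_{\bx^i}|\leqslant\Lambda\bigl(|U_k|-|U_{k+1}|\bigr).$$
It follows that $|U_k|\leqslant(1+1/\Lambda)^{-k}|U|\leqslant e^{-k/(2\Lambda)}|U|$. Taking $k=\lfloor4\Lambda s\rfloor$, we see that
$$|\{|A-R|>12\Lambda\tau s\}|\leqslant2e^{-2s}|U|\qquad\text{for all }s>0.$$
Therefore
$$\int_U\exp\Bigl(\frac{|A-R|}{12\Lambda\tau}\Bigr)d\bx\leqslant|U|+\int_0^\infty e^s\cdot2e^{-2s}|U|\,ds=3|U|.$$
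Since $D_h\varphi\equiv R$ and $12\Lambda\tau=C\varkappa^4\varepsilon$, this is \eqref{eq:exp}.

\subsection{Rigidity in the uniform norm}

The mapping $u=f-(\varphi_1,\varphi_2)$ is continuous, $\nabla u=A-R$, and $u(\bx_*)=0$. Fix $\bx\in U$ and its chain. By \eqref{eq:tau}, $|A_{B_j}-R|\leqslant(j+1)\tau$. Together with \eqref{eq:bmo} and \eqref{eq:step}, this gives
$$|2B_j|^{-1/2}\|\nabla u\|_{2,2B_j}\leqslant\osc(A,2B_j)+|A_{2B_j}-R|\leqslant C(j+1)\varepsilon.$$
By \eqref{eq:step} and (B), $|u_{B_{j+1}}-u_{B_j}|\leqslant C(j+1)\varepsilon r_j$. Summing over $j$, we obtain
$$|u(\bx)-u_{B_0}|\leqslant C\varepsilon\alpha\sum_{j\geqslant0}(j+1)q^j=\frac{C\varepsilon\alpha}{(1-q)^2}=64C\,\frac{\beta^2}{\alpha}\,\varepsilon.$$
This holds in particular at $\bx_*$, where $u$ vanishes. Hence $\sup_U|u|\leqslant N_3\varepsilon\beta^2/\alpha$, which is the Corollary.

Finally, apply Lemma~\ref{lem:vertical} to $F$ and $\varphi$ along the John curves, with $\ba=\bx_*$, $K=\sqrt2(1+\varepsilon)$, $m=N_3\varepsilon\beta^2/\alpha$ and $l=\beta\leqslant\beta^2/\alpha$. For every $\bx\in U$ it gives
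$$d(F(\bx),\varphi(\bx))\leqslant C\frac{\beta^2}{\alpha}\Bigl(\varepsilon+\sqrt{\varepsilon(1+\varepsilon)}\Bigr)\leqslant N_1\frac{\beta^2}{\alpha}(\sqrt\varepsilon+\varepsilon).$$
This is \eqref{eq:uniform}, and the proof of Theorem~\ref{th:main} is complete.\qed

\end{document}
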